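\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\AC{{\mathcal A}}\def\DC{{\mathcal D}}\def\GC{{\mathcal G}}
\def\HC{{\mathcal H}}\def\IC{{\mathcal I}}\def\JC{{\mathcal J}}
\def\MC{{\mathcal M}}\def\NC{{\mathcal N}}
\def\ZM{{\mathbb Z}}\def\QM{{\mathbb Q}}\def\RM{{\mathbb R}}\def\FM{{\mathbb F}}
\def\ab{{\mathbf a}}\def\Hb{{\mathbf H}}
\def\Wti{{\widetilde W}}\def\Lti{{\widetilde L}}
\def\le{\leqslant}\def\ge{\geqslant}
\def\itemth#1{\item[${\mathrm{(#1)}}$]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Semicontinuity of cells]{Lusztig's conjectures and the semicontinuity\\ of Kazhdan--Lusztig cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(W,S)$ be any Coxeter system of finite rank. We show that Lusztig's conjectures P1--P15 imply Bonnaf\'e's semicontinuity conjecture for $W$, apart from its minimality clause. There is a finite arrangement of rational hyperplanes in the space of parameters such that the cells and the asymptotic ring are constant on each facet, and the cells of a facet are unions of cells of each adjacent facet. Moreover, the $\ab$-function is continuous in the parameters and has finitely many linear pieces. The result is unconditional when every entry of the Coxeter matrix is odd, $2$ or $\infty$. The finiteness comes from a Frobenius identity for the canonical trace modulo~$2$.
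\end{abstract}

\maketitle

\section*{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $L:S\to\RM$ be a weight function, that is, a map taking equal values on conjugate generators. To $L$ are attached a Hecke algebra $\HC_L$ and partitions of $W$ into left, right and two-sided cells \cite{lusztig}. These partitions depend only on $|L|$, so we always assume $L\ge 0$.

Let $I=\{s\in S\mid L(s)=0\}$ and let $\Wti$ be the subgroup generated by the $W_I$-conjugates of $S\setminus I$. By Gal \cite{gal} and Bonnaf\'e--Dyer \cite{BD}, $\Wti$ is a Coxeter group and $W=\Wti\rtimes W_I$. The group $\Wti$ inherits a positive weight function $\Lti$, and the left cells of $(W,L)$ are the sets $W_I\Gamma$, where $\Gamma$ is a left cell of $(\Wti,\Lti)$. In \cite{semi}, this description is the starting point for the following prediction.

\bigskip
\noindent{\bf Conjecture (Bonnaf\'e).} {\it There is a finite arrangement of rational hyperplanes in the space of weight functions such that:
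\begin{itemize}
\itemth{a} The left cells depend only on the facet containing $L$.
\itemth{b} Each left cell of a facet is a union of left cells of every chamber adjacent to that facet.
\itemth{c} The left cells of a facet are the minimal non-empty subsets which have this property and are stable under left translation by $W_I$.
\end{itemize}
The analogous statements hold for right cells and for two-sided cells.}
\bigskip

If $W$ is finite, (a) is elementary but (b) is not. If $W$ is infinite, the Kazhdan--Lusztig basis may change along infinitely many hyperplanes, and it is not even clear that only finitely many partitions into cells occur. The evidence known to us comes from explicit descriptions of cells: dihedral groups \cite{lusztig,semi}, type $F_4$ \cite{geck}, the affine groups of rank $2$ \cite{guilhot}, and the lowest two-sided cell of affine groups \cite{BG}.

\bigskip
\noindent{\sc Notation, definition - } We write $\ab_L$ for Lusztig's $\ab$-function and $\JC_L$ for the asymptotic ring with its basis $(t_w)_{w\in W}$. Let $n$ be the number of conjugacy classes of elements of finite order of $W$; it is finite. We say that {\it Lusztig's conjectures hold for $W$} if, for every integer-valued $L\ge0$, the statements P1--P15 of \cite[14.2]{lusztig} hold for the standard parabolic subgroups of finite rank of $(\Wti,\Lti)$. For $L>0$, this just means that they hold for $(W,L)$ and its standard parabolic subgroups.

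In \S\ref{traces} we attach to $(W,S)$ a finite set $\AC$ of rational linear forms on the space of weight functions. From now on, a {\it facet} is a facet, contained in the cone $L\ge 0$, of the arrangement formed by the hyperplanes $L(s)=0$ for $s\in S$ and $\lambda(L)=\lambda'(L)$ for $\lambda\ne\lambda'$ in $\AC$.

\bigskip
\noindent{\bf Theorem.} {\it Assume that Lusztig's conjectures hold for $W$. Then:
\begin{itemize}
\itemth{a} Two weight functions in the same facet have the same left, right and two-sided cells, and the same based ring $\JC_L$.
\itemth{b} If a facet $F'$ lies in the closure of a facet $F$, then each left (respectively right, two-sided) cell of $F'$ is a union of left (respectively right, two-sided) cells of $F$.
\itemth{c} For each $w\in W$, the function $L\mapsto\ab_L(w)$ is continuous, and it agrees on each facet with an element of $\AC$. For each $L$, the function $\ab_L$ takes at most $n$ values.
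\end{itemize}}

\bigskip
\noindent{\bf Corollary.} {\it If every entry of the Coxeter matrix of $(W,S)$ is odd, $2$ or $\infty$, then {\rm (a)}, {\rm (b)} and {\rm (c)} of the Theorem hold unconditionally.}
\bigskip

So parts (a) and (b) of Bonnaf\'e's conjecture follow from Lusztig's conjectures, for all Coxeter groups of finite rank at once. The Corollary covers, for instance, all graph products of simply-laced Coxeter groups. The proof needs no description of the cells and no positivity of the Kazhdan--Lusztig basis.

There are two things that we do not prove: P1--P15 themselves (see \cite{DP} for a recent list of known cases), and the minimality clause (c) of the Conjecture.

In \S\ref{zero} we isolate the consequences of P1--P15 that we use. In \S\ref{traces} we show, unconditionally, that the canonical traces of the powers of an element of $\HC_L$ satisfy a fixed relation modulo $2$. In \S\ref{lifting} we lift elements of $\JC_L$ to $\HC_L$ so as to control all these traces. Together these results bound the slopes of the $\ab$-function. Part (a) of the Theorem is proved in \S\ref{facets}, parts (b) and (c) in \S\ref{walls}, and the Corollary in \S\ref{examples}.

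\bigskip
\noindent{\sc Comment - } The use of the Frobenius map in \S\ref{traces} is modelled on Zalesskii's theorem on idempotents of group algebras \cite{zalesskii}. It rests on the work of Marquis \cite{marquis}, which extends that of Geck--Pfeiffer \cite{GP} and He--Nie \cite{HN}. The lifting in \S\ref{lifting} imitates the computation of quotient norms in $C^*$-algebras. Specialization arguments like Lemma \ref{transfer} go back to Geck \cite{geck}. Throughout, we use the boundedness theorem of Chen and Hu \cite{CH}; the sharp bound is proved in \cite{HX}.

\section{Zero parameters and Lusztig's conjectures}\label{zero}

Let $\Lambda$ be the free abelian group on the conjugacy classes of simple reflections. A weight function with values in a totally ordered abelian group $\Omega$ is a homomorphism $L:\Lambda\to\Omega$, with $L(s)\ge0$ for $s\in S$. We view elements of $\QM\otimes\Lambda$ as linear forms in $L$.

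The algebra $\HC_L$ is free over $\ZM[\Omega]=\bigoplus_{\omega}\ZM v^\omega$ with basis $(T_w)$, and $T_s^2=1+\xi_sT_s$, where $\xi_s=v^{L(s)}-v^{-L(s)}$. It carries the trace $\tau(T_w)=\delta_{w,1}$ and the linear anti-involution $T_w^*=T_{w^{-1}}$. The element $C_w$ is the unique bar-invariant element of the form $T_w+\sum_{y<w}p_{y,w}T_y$ with $\deg p_{y,w}<0$. Write
$$C_xC_y=\sum_z h_{x,y,z}C_z,\qquad \ab(z)=\ab_L(z)=\max_{x,y}\deg h_{x,y,z},$$
and let $\gamma_{x,y,z^{-1}}$ be the coefficient of $v^{\ab(z)}$ in $h_{x,y,z}$.

The structure constants of $(T_w)$ are polynomials in the $\xi_s$ with non-negative coefficients. Their total degrees are bounded, by \cite{CH}. So $\ab_L$ is bounded whenever $L$ is integer-valued.

We call $L$ {\it regular} if the maxima $\ab(z)$ exist and the following properties hold.
\begin{itemize}
\itemth{Q1} $\deg\tau(C_z)\le-\ab(z)$. Let $\DC$ be the set of $z$ for which equality holds, and for $d\in\DC$ let $n_d$ be the leading coefficient of $\tau(C_d)$. Then $d^2=1$ and $n_d=\pm1$.
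\itemth{Q2} There is a map $W\to\DC$, $y\mapsto d_y$, which is the identity on $\DC$, such that for $d\in\DC$ we have $\gamma_{x,y,d}=n_d$ if $(x,d)=(y^{-1},d_y)$, and $\gamma_{x,y,d}=0$ otherwise.
\itemth{Q3} $\gamma_{x,y,z}=\gamma_{y,z,x}$.
\itemth{Q4} Suppose $h_{x,y,z}\neq0$. Then $\ab(z)\ge\ab(x)$ and $\ab(z)\ge\ab(y)$. If $\ab(z)=\ab(y)$ then $d_z=d_y$. If $\ab(z)=\ab(x)$ then $d_{z^{-1}}=d_{x^{-1}}$.
\itemth{Q5} If $\ab(x)=\ab(y)=\ab(z)$ and $w\in W$, then
$$\sum_{y'}\gamma_{x,y,y'^{-1}}\,h_{y',w,z}=\sum_{y'}h_{y,w,y'}\,\gamma_{x,y',z^{-1}}.$$
\end{itemize}

\begin{proposition}\label{regular}
If Lusztig's conjectures hold for $W$, then every integer-valued weight function $L\ge 0$ is regular.
\end{proposition}

\begin{proof}
Consider first a positive weight function on a group of finite rank. Then (Q1) and (Q2) follow from P1--P3, P5, P6 and P13, and (Q3) is P7. Property (Q4) follows from P4, P9, P10 and P13. Property (Q5) is obtained from P15 by taking the coefficient of top degree in one of the two variables.

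Each instance of these properties involves finitely many elements. So, by P12, they hold for $(\Wti,\Lti)$, even if its rank is infinite.

Finally, $\HC_L=\HC_{\Lti}\rtimes W_I$ and $C_{xg}=C_xT_g$ for $x\in\Wti$ and $g\in W_I$ (see \cite{BD} and \cite[\S2]{semi}). Hence $\ab(xg)=\ab(x)$, the set $\DC$ is that of $\Wti$, and $\JC_L=\JC_{\Lti}\rtimes W_I$. Setting $d_{gx}=d_x$, we obtain (Q1)--(Q5) for $W$.
\end{proof}

Let $L$ be regular. We call $\ab(z)$ the {\it level} of $z$. By (Q4), the $C_z$ of level at least $\beta$ span a two-sided ideal $\IC_\beta$. Let $\GC_\beta$ be its quotient by the span of the $C_z$ of level greater than $\beta$, and let $c_z$ denote the image of $C_z$.

By (Q3) and (Q4), $\gamma_{x,y,z}\neq0$ implies that $x$, $y$, $z$ have the same level. Taking leading coefficients in $\GC_\beta$, we see that $t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z$ defines an associative ring $\JC_\beta=\bigoplus_{\ab(z)=\beta}\ZM t_z$, with anti-involution $t_z^*=t_{z^{-1}}$. The ring $\JC_L$ is the direct sum of the $\JC_\beta$. If we identify $t_z$ with $c_z$, then (Q5) says that left multiplication by $\JC_\beta$ commutes with the right action of $\HC_L$ on $\GC_\beta$.

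For $d\in\DC$, properties (Q2) and (Q3) give
\begin{equation}\label{units}
n_d\,t_yt_d=\delta_{d,d_y}\,t_y,\qquad n_d\,t_dt_y=\delta_{d,d_{y^{-1}}}\,t_y.
\end{equation}
Put $\tau_\JC(t_z)=n_z$ if $z\in\DC$, and $\tau_\JC(t_z)=0$ otherwise. Then $\tau_\JC$ is a trace and $\tau_\JC(t_x^*t_y)=\delta_{x,y}$. Since $C_{d_w}$ occurs in $C_{w^{-1}}C_w$, we have $\ell(d_w)\le2\ell(w)$. So \eqref{units} gives
\begin{equation}\label{finitemax}
\ab(w)=\max_{\ell(y)\le2\ell(w)}\deg h_{w,y,w}.
\end{equation}

\begin{lemma}\label{cells}
If $L$ is regular, its left cells are the fibres of $y\mapsto d_y$. The left, right and two-sided cells are determined by the numbers $\gamma_{x,y,z}$.
\end{lemma}

\begin{proof}
Both $h_{y^{-1},y,d_y}$ and $h_{y,d_y,y}$ are non-zero, so $y$ and $d_y$ lie in the same left cell. The converse follows from (Q4).

If $\gamma_{x,y^{-1},z}\ne0$, then $d_x=d_y$ by (Q3) and (Q4). Also $\gamma_{x,d_x,x^{-1}}\neq0$. So left equivalence is generated by the pairs $(x,y)$ with $t_xt_{y^{-1}}\neq0$. Right cells are the inverses of left cells. By (Q4), two-sided equivalence is generated by left and right equivalence.
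\end{proof}

\section{Traces of powers}\label{traces}

No conjecture is assumed in this section. Let $\Hb$ be the generic Hecke algebra over $\ZM[\Lambda]$. Every $\HC_L$ is a specialization of it.

Write $w\to w'$ if $w'$ is obtained from $w$ by a sequence of conjugations by simple reflections, none of which increases the length. Recall that two elements $w$, $w'$ of equal length are elementarily strongly conjugate if $wx=xw'$ for some $x$ with $\ell(wx)=\ell(w)+\ell(x)$, or if this holds with $w$ and $w'$ exchanged. In that case $T_w$ and $T_{w'}$ are conjugate in $\Hb$. Strong conjugacy is the transitive closure of this relation.

\begin{quotation}{\small
\begin{lemma}[Marquis]\label{marquis}
For every $w\in W$ there is an element $w'$ of minimal length in its conjugacy class with $w\to w'$. Any two elements of minimal length in a conjugacy class are strongly conjugate.
\end{lemma}
\begin{proof}
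See \cite[Theorem A]{marquis}.
\end{proof}}
\end{quotation}

\begin{lemma}\label{infinite}
If $w$ has infinite order and has minimal length in its conjugacy class, then $\tau(T_w^m)=0$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Call $w$ {\it traceless} if it satisfies the conclusion. We first show that the class of $w$ contains a traceless element.

We use the Davis complex with its CAT(0) metric \cite{davis}. The element $w$ translates along a geodesic line $D$. A wall either contains $D$ or meets it in at most one point \cite[Lemma 3.4]{noskov}. Choose $p\in D$ lying only on walls which contain $D$. After conjugation, we may assume that $p$ is in the fundamental chamber. Its stabilizer is then a finite group $W_K$, with $K\subseteq S$, whose walls are exactly those containing $D$. So $w$ normalizes $W_K$.

Write $w=gx$, with $g\in W_K$ and $x$ of minimal length in $W_Kw$. Then $x$ permutes the simple roots of $K$, and it acts on $D$ as $w$ does. Hence no wall of $W_K$ separates the fundamental chamber from its image under $x^m$. Any other wall avoids the points $x^ip$, and $D$ changes sides of it at most once. Counting walls gives $\ell(x^m)=m\ell(x)$. Moreover, $T_x$ normalizes the subalgebra $\Hb_K$ spanned by the $T_y$ with $y\in W_K$. So $T_w^m\in\Hb_KT_{x^m}$. As $x^m\notin W_K$, this element has trace zero.

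Now let $w$ be traceless and let $w'=sws\neq w$, with $\ell(w')\le\ell(w)$. If the lengths are equal, then $T_w$ and $T_{w'}$ are conjugate. Otherwise $T_w=T_sT_{w'}T_s$, and
$$0=\tau(T_w^m)=\tau\bigl((T_{w'}+\xi_sT_{w'}T_s)^m\bigr).$$
On expanding, every term is a polynomial in the $\xi_t$ with non-negative coefficients, so every term vanishes. In both cases $w'$ is traceless. The result now follows from Lemma \ref{marquis}.
\end{proof}

\begin{theorem}\label{frobenius}
There is a finite set $\AC\subset\QM\otimes\Lambda$ with the following property. For an integer-valued weight function $L$, consider the integers $\beta$ for which some $x\in\HC_L$ satisfies
\begin{equation}\label{moments}
\tau(x^m)\in v^{-2\beta}+v^{-2\beta-1}\ZM[v^{-1}]\qquad\text{for all }m\ge1.
\end{equation}
There are at most $n$ such integers, and each is of the form $\lambda(L)$ with $\lambda\in\AC$.
\end{theorem}

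\begin{proof}
Reduce modulo $2$. Squaring induces an additive map on the quotient of $\FM_2\otimes\HC_L$ by the span of the commutators. So, for $0\le i\le n$, the map
$$\theta_i(x)=\tau\bigl(x^{2^{n-i}}\bigr)^{2^i}$$
is additive and vanishes on commutators. It satisfies $\theta_i(fx)=f^{2^n}\theta_i(x)$ for $f\in\FM_2[v^{\pm1}]$.

If $\ell(sws)<\ell(w)$, then $T_w\equiv T_{sws}+\xi_sT_{sw}$ modulo commutators. By Lemma \ref{marquis} and induction on the length, $\HC_L$ is therefore spanned modulo commutators by the $T_w$, where $w$ runs over a set of minimal length representatives of the conjugacy classes. Let $w_1,\dots,w_n$ be the representatives of finite order. By Lemma \ref{infinite}, every $\theta_i$ vanishes on $T_w$ for all the other representatives $w$.

The matrix $\bigl(\theta_i(T_{w_j})\bigr)$ has $n+1$ rows and $n$ columns. By Cramer's rule, there is a non-trivial linear relation between its rows in which each coefficient $f_i$ is zero or a minor. We conclude that
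\begin{equation}\label{relation}
\sum_{i=0}^nf_i\,\theta_i(x)=0\qquad\text{for all }x\in\HC_L.
\end{equation}

If $x$ satisfies \eqref{moments}, then $\theta_i(x)$ has degree $-2^{i+1}\beta$. By \eqref{relation}, the maximum of $\deg f_i-2^{i+1}\beta$, over the $i$ with $f_i\neq0$, is attained at least twice. So $\beta$ is one of the at most $n$ break points of a fixed convex piecewise linear function, and
$$\beta=\frac{\deg f_i-\deg f_j}{2^{i+1}-2^{j+1}}\qquad\text{for some }i\ne j.$$
Our matrix is a specialization of the corresponding matrix for $\FM_2\otimes\Hb$. Let $E\subset\Lambda$ be the finite set of exponents occurring in the minors of the latter. Then $\deg f_i\in L(E)$ whenever $f_i\ne0$. We may thus take for $\AC$ the set of all $(\mu-\mu')/(2^{i+1}-2^{j+1})$, with $\mu,\mu'\in E$ and $0\le j<i\le n$.
\end{proof}

\section{Lifting from the asymptotic ring}\label{lifting}

In this section, and in this section only, $L$ is a fixed regular integer-valued weight function. The degree of an element of $\GC_\beta$ is the largest degree of its coordinates in the basis $(c_z)$. For $h\in\HC_L$, put
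$$|h|_\beta=\sup_{0\ne\eta\in\GC_\beta}\bigl(\deg(h\eta)-\deg\eta\bigr).$$
Thus $|C_w|_\beta\le\beta$, and $|hh'|_\beta\le|h|_\beta+|h'|_\beta$.

\begin{lemma}\label{coefficients}
Let $y=\sum_zy_zC_z\in\IC_\beta$, and assume that $|y|_{\beta'}\le0$ for all $\beta'\le\kappa$. Then $\deg y_z\le-\beta$ whenever $\ab(z)\le\kappa$.
\end{lemma}

\begin{proof}
Among the $z$ of level at most $\kappa$, choose one for which $\mu=\deg y_z$ is largest; we may assume $y_z\ne0$. Put $\beta'=\ab(z)\ge\beta$. In $\GC_{\beta'}$, the coefficient of $c_z$ in $yc_{d_z}$ is $\sum_{\ab(z')\le\beta'}y_{z'}h_{z',d_z,z}$. By \eqref{units}, it has degree exactly $\mu+\beta'$. So $\mu\le-\beta'\le-\beta$.
\end{proof}

\begin{lemma}\label{convex}
If $x=x^*\in\HC_L$, $\eta\in\GC_\beta$ and $m\ge1$, then
$$m\deg(x\eta)\le\deg(x^m\eta)+(m-1)\deg\eta.$$
\end{lemma}

\begin{proof}
Define a bilinear form on $\GC_\beta$ by
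$$\langle c_y,c_z\rangle=v^{-\beta}\sum_{d\in\DC,\ \ab(d)=\beta}n_d\,h_{y^{-1},z,d}.$$
Associativity gives $\langle h\eta,\eta'\rangle=\langle\eta,h^*\eta'\rangle$. By (Q2), $\langle c_y,c_z\rangle\in\delta_{y,z}+v^{-1}\ZM[v^{-1}]$. So $\deg\langle\eta,\eta'\rangle\le\deg\eta+\deg\eta'$, with equality if $\eta=\eta'$. From $\langle x^k\eta,x^k\eta\rangle=\langle x^{k-1}\eta,x^{k+1}\eta\rangle$ it follows that $k\mapsto\deg(x^k\eta)$ is convex.
\end{proof}

\begin{proposition}\label{lift}
Let $b=b^*\in\JC_\beta$. There exists $x\in\HC_L$ such that
$$\tau(x^m)\in\tau_\JC(b^m)\,v^{-2\beta}+v^{-2\beta-1}\ZM[v^{-1}]\qquad\text{for all }m\ge1.$$
\end{proposition}

\begin{proof}
Write $b=\sum b_zt_z$ and start with $x=v^{-\beta}\sum b_zC_z$. Then $x=x^*\in\IC_\beta$, and $|x|_{\beta'}\le0$ for $\beta'\le\beta$. We shall correct $x$ one level at a time.

Suppose that $\kappa>\beta$, that $x=x^*\in\IC_\beta$, and that $|x|_{\beta'}\le0$ for all $\beta'<\kappa$. Let $m=\kappa+1$. Write $x^m=y+r$, where $y$ involves only levels below $\kappa$ and $r=r^*\in\IC_\kappa$. By Lemma \ref{coefficients}, the coefficients of $y$ have degree at most $0$. So $|y|_\kappa\le\kappa$.

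Let $E$ be the finite set of the $d_{z^{-1}}$, where $z$ has level $\kappa$ and $C_z$ occurs in $r$. Put
$$\varepsilon=v^{-\kappa}\sum_{d\in E}n_dC_d.$$
Then $\varepsilon=\varepsilon^*$ and $|\varepsilon|_\kappa\le0$. By (Q4) and \eqref{units}, the operator $1-\varepsilon$ preserves the span in $\GC_\kappa$ of the $c_z$ with $d_{z^{-1}}\in E$, and it lowers degrees there by at least $1$. So, if $k$ is large and $\sigma=(1-\varepsilon)^k$, the image of $\sigma r$ in $\GC_\kappa$ has degree at most $0$. The same then holds for $r\sigma=(\sigma r)^*$. Hence $|r\sigma|_\kappa\le\kappa$, and so $|x^m\sigma|_\kappa\le\kappa$.

Applying Lemma \ref{convex} to $\sigma\eta$, we get
$$m\deg(x\sigma\eta)\le\kappa+m\deg\eta\qquad(\eta\in\GC_\kappa).$$
Degrees are integers and $m>\kappa$, so $|x\sigma|_\kappa\le0$. The element $\sigma x\sigma$ is therefore self-adjoint, congruent to $x$ modulo $\IC_\kappa$, and satisfies $|\sigma x\sigma|_{\beta'}\le0$ for all $\beta'\le\kappa$. We replace $x$ by it.

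Since $\ab$ is bounded, after finitely many steps we have $|x|_{\beta'}\le0$ for all $\beta'$, and the image of $x$ in $\GC_\beta$ is unchanged. Let $m\ge1$. The image of $x^m$ in $\GC_\beta$ is $v^{-\beta}b^m$ plus terms of lower degree. By (Q1), the terms of level $\beta$ thus contribute $\tau_\JC(b^m)v^{-2\beta}$, plus lower terms, to $\tau(x^m)$. By Lemma \ref{coefficients} and (Q1), a term of level $\beta'>\beta$ contributes in degree at most $-\beta-\beta'<-2\beta$.
\end{proof}

\begin{corollary}\label{values}
The function $\ab_L$ takes at most $n$ values, and each of them is of the form $\lambda(L)$ with $\lambda\in\AC$.
\end{corollary}

\begin{proof}
Every value is $\ab(d)$ for some $d\in\DC$. The element $b=n_dt_d$ is a self-adjoint idempotent with $\tau_\JC(b)=1$. Apply Proposition \ref{lift} and Theorem \ref{frobenius}.
\end{proof}

The second consequence is an analogue of Kaplansky's theorem on group rings \cite{kaplansky}.

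\begin{corollary}\label{kaplansky}
Let $d\in\DC$ and $e=n_dt_d$. If $f$ is an idempotent of $e\JC_Le$ with $\tau_\JC(f)=0$, then $f=0$.
\end{corollary}

\begin{proof}
Let $b=b^*\in e\JC_Le$ and let $x$ be given by Proposition \ref{lift}. When $v$ is specialized to a complex number of modulus $1$, left multiplication by $T_s$ has norm at most $3$ on $\ell^1(W)$. So there is a constant $c>0$ such that $|\tau(x^m)|\le c^m$ on the unit circle, for all $m$. As $\tau_\JC(b^m)$ is a Fourier coefficient of $\tau(x^m)$, we get $|\tau_\JC(b^m)|\le c^m$.

Put $\|\eta\|^2=\tau_\JC(\eta^*\eta)$ on the complexification of $e\JC_Le$. The sequence $\|b^k\eta\|$ is log-convex, and
$$\|b^k\eta\|^2=\tau_\JC(b^{2k}\eta\eta^*)\le c^{2k}\|\eta\eta^*\|.$$
Hence $\|b\eta\|\le c\|\eta\|$. Taking $b=g^*g$, we see that left multiplication by any $g\in e\JC_Le$ is bounded. Applying $*$, so is right multiplication.

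Thus $e\JC_Le$ embeds in a von Neumann algebra on which $\tau_\JC$ extends to a faithful positive trace. There $f$ is similar to a projection of trace $0$, so $f=0$.
\end{proof}

\section{Moving inside a facet}\label{facets}

A facet $F$ is called {\it regular} if all its integer points are regular. Its rational points are then regular too, by scaling.

A weight function with values in any ordered group is said to {\it lie in $F$} if it satisfies the equalities and inequalities defining $F$. Suppose that $L$ lies in $F$ and that $\ab_L(w)=\lambda(L)$ with $\lambda\in\AC$. Then the restriction of $\lambda$ to $F$ does not depend on the choice of $\lambda$. We call it the {\it type} of $w$ at $L$.

Let $L$ take values in a finitely generated ordered group $\Omega$. We say that a statement holds for {\it close} linear maps $\psi:\QM\otimes\Omega\to\QM$ if it holds as soon as $\psi$ preserves the signs of the elements of a suitable finite set. Such maps $\psi$ always exist, since no non-trivial non-negative combination of positive elements is zero.

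\begin{lemma}\label{transfer}
If $L$ lies in a regular facet $F$, then $L$ is regular and every $w\in W$ has a type at $L$. Given $x,y,z\in W$, the number $\gamma_{x,y,z}$ and the type of $z$ are the same for $L$ and for $\psi\circ L$, if $\psi$ is close.
\end{lemma}

\begin{proof}
For close $\psi$, the weight function $\psi\circ L$ is a rational point of $F$. The substitution $v^\omega\mapsto v^{\psi(\omega)}$ commutes with the bar involution. So, for close $\psi$, it sends any prescribed finite set of elements $C_w$ to the corresponding Kazhdan--Lusztig elements for $\psi\circ L$. It also preserves the order of the exponents in any prescribed finite set of the $h_{x,y,z}$ and $\tau(C_z)$.

Let $\omega$ be the right-hand side of \eqref{finitemax}, computed for $L$. For close $\psi$ we have $\psi(\omega)=\ab_{\psi\circ L}(w)$. It follows that $\deg h_{x,y,w}\le\omega$ for all $x,y$, so $\ab_L(w)=\omega$. We may also require $\psi$ to preserve the signs of the elements $\omega-\lambda(L)$, for $\lambda\in\AC$. Corollary \ref{values} then shows that one of them is zero.

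This proves the assertions on types and on $\gamma$. Each instance of (Q1)--(Q5) involves finitely many elements, since $\ell(d_y)\le2\ell(y)$. So it passes from $\psi\circ L$ to $L$.
\end{proof}

We now compare a regular weight function with its infinitesimal perturbations. Let $L\ge0$ be integer-valued and regular, and let $M:\Lambda\to\ZM$ be a homomorphism. Let $\HC_{L,M}$ be the Hecke algebra over $\ZM[v^{\pm1},u^{\pm1}]$ with parameters $v^{L(s)}u^{M(s)}$.

There are two lexicographic orders, $+$ and $-$, on the monomials $v^iu^j$: we compare first $i$, and then $\pm j$. We say that the order $\pm$ is {\it admissible} if $kL\pm M$ lies in a regular facet for all large $k$. In that case Lemma \ref{transfer} applies. We obtain a Kazhdan--Lusztig basis $(C_w^\pm)$ satisfying (Q1)--(Q5), with numbers $\gamma^\pm_{x,y,z}$ and an $\ab$-function
$$\ab^\pm(w)=\bigl(\alpha^\pm(w),j^\pm(w)\bigr)\in\ZM^2.$$
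Let $\IC^\pm_\beta$ be the span of the $C^\pm_w$ with $\alpha^\pm(w)\ge\beta$.

\begin{proposition}\label{compare}
Assume that the order $+$ is admissible. Then:
\begin{itemize}
\itemth{a} $\alpha^+=\ab_L$, and $\IC^+_\beta$ specializes to $\IC_\beta$ at $u=1$.
\itemth{b} If the order $-$ is also admissible, then $\IC^+_\beta=\IC^-_\beta$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $R$ be $\ZM$ or $\ZM[u^{\pm1}]$, and work accordingly in $\HC_L$ or in $\HC_{L,M}$. By a {\it filtered basis} we mean a family of bar-invariant elements $B_w\in T_w+\sum_{y<w}R[v^{-1}]T_y$, together with a function $\alpha:W\to\ZM$, such that:
\begin{itemize}
\itemth{i} the $B_w$ with $\alpha(w)\ge\beta$ span a $*$-stable two-sided ideal $\IC_\beta(B)$;
\itemth{ii} the coefficient of $B_z$ in $B_xB_y$ has $v$-degree at most $\alpha(z)$;
\itemth{iii} $\tau(B_z)$ has $v$-degree at most $-\alpha(z)$.
\end{itemize}
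The bases $(C_w)$ and $(C^\pm_w)$ are filtered. So is the specialization $(C'_w)$ of $(C^+_w)$ at $u=1$, with the function $\alpha^+$.

The transition matrix between two filtered bases is unitriangular. Its entries are bar-invariant of $v$-degree at most $0$, so they lie in $R$. Hence all filtered bases have the same $R$-span $\MC$. Every element $h$ of the algebra is uniquely a sum $\sum_iv^ih_{(i)}$ with $h_{(i)}\in\MC$. If $h\in\IC_\beta(B)$, then all the $h_{(i)}$ lie in $\IC_\beta(B)$.

For $x\in\MC\cap\IC_\beta(B)$, let $q_\beta(x)\in R$ be the coefficient of $v^{-\beta}$ in $\tau\bigl((x^*x)_{(\beta)}\bigr)$. By (i) and (iii), this is a quadratic form in the coordinates of $x$ with $\alpha=\beta$. Call $B$ {\it definite} if $q_\beta(x)\neq0$ whenever $x\notin\IC_{\beta+1}(B)$.

By (Q1) and (Q2), the matrix of $q_\beta$ is the identity for $(C_w)$. For $(C^\pm_w)$, it is the identity modulo $u^{\mp1}\ZM[u^{\mp1}]$. So these three bases are definite. We claim:
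\begin{equation}\label{inclusion}
\text{\it if $B$ is definite and $B'$ is filtered, then $\IC_\beta(B')\subseteq\IC_\beta(B)$.}
\end{equation}
Otherwise, there are $x\in\MC\cap\IC_\beta(B')$ and $\kappa<\beta$ with $x\in\IC_\kappa(B)\setminus\IC_{\kappa+1}(B)$. The element $(x^*x)_{(\kappa)}$ lies in $\MC\cap\IC_\beta(B')$. By (iii) for $B'$, its trace has $v$-degree at most $-\beta<-\kappa$. So $q_\kappa(x)=0$, a contradiction.

Statement \eqref{inclusion} proves (b). It also shows that $\IC_\beta(C')\subseteq\IC_\beta$.

For the reverse inclusion, we show by downward induction on $\kappa=\ab_L(z)\ge\beta$ that $C_z\in\IC_\beta(C')$. Let $d=d_z$. By (ii) for $C'$, we have $(C_zC_d)_{(\kappa)}\in\IC_\beta(C')$. By \eqref{units}, this element is $n_dC_z$ plus terms of higher level. These terms lie in $\IC_\beta(C')$ by induction, so $C_z$ does too.

Thus $\IC_\beta(C')=\IC_\beta$ for all $\beta$. As the transition matrix is unitriangular, $\alpha^+=\ab_L$.
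\end{proof}

\begin{theorem}\label{constant}
Let $F$ be a regular facet. All weight functions lying in $F$ have the same numbers $\gamma_{x,y,z}$, the same types and the same cells.
\end{theorem}

\begin{proof}
Let $L$ be an integer point of $F$, and let $M$ be an integer point of the linear span of $F$. Both orders $\pm$ are admissible. We first show that they give the same numbers $\gamma$ and the same types as $L$.

By Lemma \ref{transfer}, we have $\ab^\pm(w)=(\lambda^\pm(L),\lambda^\pm(M))$ for some $\lambda^\pm\in\AC$. By Proposition \ref{compare}, $\lambda^\pm(L)=\ab_L(w)$. Two elements of $\AC$ which agree at $L$ agree on the span of $F$. So the three types of $w$ coincide. Moreover, if $\ab_L(w)=\beta$, then $\ab^+(w)=\ab^-(w)=(\beta,j_\beta)$, where $j_\beta$ depends only on $\beta$.

Fix $z$, and let $\beta=\ab_L(z)$. If $\ab_L(x)>\beta$ or $\ab_L(y)>\beta$, then $\gamma_{x,y,z^{-1}}=\gamma^\pm_{x,y,z^{-1}}=0$. So assume that $\ab_L(x)\le\beta$ and $\ab_L(y)\le\beta$.

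Consider the quotient of $\HC_{L,M}$ by $\IC^+_{\beta+1}=\IC^-_{\beta+1}$. The $T_w$ with $\ab_L(w)\le\beta$ form a basis of it. Let $\varphi$ be the coefficient of $T_z$ in $T_xT_y$ in this basis.

For the order $+$, the transition matrices between this basis and $(C^+_w)$ are the identity up to terms of negative degree. The structure constants of $(C^+_w)$ in the quotient have degree at most $(\beta,j_\beta)$. So the coefficient of $v^\beta$ in $\varphi$ lies in
$$\gamma^+_{x,y,z^{-1}}u^{j_\beta}+u^{j_\beta-1}\ZM[u^{-1}].$$
Using the order $-$, we see that it also lies in
$$\gamma^-_{x,y,z^{-1}}u^{j_\beta}+u^{j_\beta+1}\ZM[u].$$
It is therefore a multiple of $u^{j_\beta}$ by an integer. By Proposition \ref{compare}(a) and the same change of basis in $\HC_L$, its value at $u=1$ is $\gamma_{x,y,z^{-1}}$. Hence $\gamma^+=\gamma^-=\gamma$.

Now fix $x,y,z$ and a segment joining two rational points of $F$. Regard $\gamma_{x,y,z}$ and the type of $z$ as functions on the rational points of the segment. They are constant near each irrational point, by Lemma \ref{transfer} applied to that point. They are constant near each rational point, by what we have just proved and Lemma \ref{transfer} applied to the orders $\pm$. As the segment is connected, they are constant.

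Lemma \ref{transfer} extends this to all weight functions lying in $F$. The statement on cells follows from Lemma \ref{cells}.
\end{proof}

\section{Passing to an adjacent facet}\label{walls}

Let $F$ and $F'$ be regular facets with $F'\subseteq\overline F$. Choose integer points $L\in F'$ and $M\in F$. Then $kL+M\in F$ for all $k\ge0$, so the order $+$ on $\HC_{L,M}$ is admissible. By Theorem \ref{constant}, its cells, its types and its asymptotic ring are those of $F$.

\begin{corollary}\label{continuous}
Let $w\in W$ and $\lambda\in\AC$. If $\ab(w)$ is given by $\lambda$ on $F$, then it is given by $\lambda$ on $F'$.
\end{corollary}

\begin{proof}
By Proposition \ref{compare}(a), $\ab_L(w)=\alpha^+(w)=\lambda(L)$.
\end{proof}

\begin{theorem}\label{refine}
Every left (respectively right, two-sided) cell of $F'$ is a union of left (respectively right, two-sided) cells of $F$.
\end{theorem}

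\begin{proof}
By the proof of Lemma \ref{cells}, it is enough to treat left cells. Let $\Gamma$ be a left cell of $L$, of level $\beta$, and let $\Gamma^+$ be a left cell of $F$ which meets $\Gamma$. The function $\ab^+$ has a constant value $(\beta,j)$ on $\Gamma^+$. Put $\chi(w)=1$ if $w\in\Gamma$, and $\chi(w)=0$ otherwise. We must show that $\chi$ is constant on $\Gamma^+$.

We keep the notation of the proof of Proposition \ref{compare}, with $R=\ZM$. Let $\NC$ (respectively $\NC'$) be the $\ZM$-span of the $C'_w$ with $\ab^+(w)\ge(\beta,j)$ (respectively $\ab^+(w)>(\beta,j)$). The $\ZM[v^{\pm1}]$-spans of $\NC$ and $\NC'$ are two-sided ideals of $\HC_L$, lying between $\IC_{\beta+1}$ and $\IC_\beta$. Through $C'_w\mapsto t_w$, we identify $\NC/\NC'$ with the summand $\JC^+$ of level $(\beta,j)$ of the asymptotic ring of $F$.

Let $d'$ be the element of $\Gamma$ which lies in the set $\DC$ of $L$. Define
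$$\pi(x)=n_{d'}\,(xC_{d'})_{(\beta)}\qquad(x\in\MC).$$
This map preserves $\NC$ and $\NC'$, so it acts on $\JC^+$. There it has two properties.

First, $\pi$ commutes with left multiplication by $\JC^+$. Indeed, property (Q5) for the order $+$, specialized at $u=1$, says that left multiplication by $\JC^+$ commutes with the right action of $\HC_L$ on $\ZM[v^{\pm1}]\otimes\JC^+$. It therefore commutes with each coefficient of that action.

Secondly, \eqref{units} gives $\pi(C_w)\equiv\chi(w)C_w$ modulo $\IC_{\beta+1}$, for $w$ of level $\beta$. The transition matrix between $(C_w)$ and $(C'_w)$ is unitriangular for the Bruhat order. So, in $\JC^+$,
\begin{equation}\label{triangular}
\pi(t_w)\in\chi(w)t_w+\sum_{y<w}\ZM t_y.
\end{equation}

Let $d$ be the element of $\Gamma^+$ which lies in the set $\DC$ of the order $+$, and let $e=n_dt_d\in\JC^+$. By \eqref{units}, right multiplication by $e$ is the coordinate projection of $\JC^+$ onto $\JC^+e=\bigoplus_{w\in\Gamma^+}\ZM t_w$. Put $g=e\,\pi(e)\,e$. For $x\in\JC^+e$ we have $xg=\pi(x)e$. By \eqref{triangular}, right multiplication by $g$ on $\JC^+e$ is thus triangular, with diagonal entries $\chi(w)$ for $w\in\Gamma^+$.

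Right multiplication by $g-g^2$ is then strictly triangular. Applying it repeatedly to $e$, we get $(g-g^2)^k=0$ for some $k\ge 1$. Choose $P\in\ZM[X]$ with $P\equiv0$ modulo $X^k$ and $P\equiv1$ modulo $(1-X)^k$. Then $f=P(g)$ is an idempotent of $e\JC^+e$. Right multiplication by $f$ is triangular with the same diagonal entries $\chi(w)$. Its entry at $t_d$ is $\tau_\JC(f)$, so $\tau_\JC(f)=\chi(d)\in\{0,1\}$.

The based ring $\JC^+$ is a summand of $\JC_M$, so Corollary \ref{kaplansky} applies to $f$ or to $e-f$. We get $f=0$ or $f=e$. In either case $\chi$ is constant on $\Gamma^+$.
\end{proof}

We can now prove the Theorem of the introduction. By Proposition \ref{regular}, all facets are regular. Part (a) is Theorem \ref{constant} and part (b) is Theorem \ref{refine}. Part (c) follows from Theorem \ref{constant} and Corollaries \ref{values} and \ref{continuous}.

\bigskip
\noindent{\sc Remark - } The proofs use regularity only on the facets under consideration. They apply to weight functions with values in any totally ordered abelian group, and so to the lexicographic (``asymptotic'') parameters of \cite{livre}.

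\bigskip
Since the arrangement is finite, we obtain a description of cells near the boundary which is uniform over all elements of $W$.

\begin{corollary}\label{boundary}
Assume that Lusztig's conjectures hold for $W$. Let $L\ge0$ be a real weight function, with associated decomposition $W=\Wti\rtimes W_I$. For every $L'\ge0$ in some neighbourhood of $L$, each left cell of $(W,L')$ is contained in a set $W_I\Gamma$, where $\Gamma$ is a left cell of $(\Wti,\Lti)$.
\end{corollary}

\begin{proof}
Every facet which meets a small enough neighbourhood of $L$ contains the facet of $L$ in its closure. Apply Theorem \ref{refine}.
\end{proof}

\section{Examples}\label{examples}

\noindent{\bf Groups whose labels are odd, $2$ or $\infty$.} We prove the Corollary of the introduction. Assume that every $m_{s,t}$ is odd, $2$ or $\infty$. We must check that Lusztig's conjectures hold for $W$.

By Gal's formula (\cite{gal}; see also \cite[\S1]{BD}), each off-diagonal entry of the Coxeter matrix of $\Wti$ is $\infty$, an entry $m_{s,t}$, or half of an entry $m_{s,t}>2$ with $s\in I$ and $t\notin I$. In the last case $m_{s,t}$ is not odd, so it is infinite. Thus $\Wti$ and its standard parabolic subgroups satisfy the same assumption as $W$. It therefore suffices to prove P1--P15 for $(W,L)$ when $L$ is positive and integer-valued.

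Let $\widehat W$ be the Coxeter group with generators $(s,i)$, where $s\in S$ and $i\in\ZM/L(s)\ZM$, and with the following labels on pairs of distinct generators $(s,i)$, $(t,j)$:
\begin{itemize}
\itemth{1} $\infty$, if $m_{s,t}=\infty$;
\itemth{2} $m_{s,t}$, if $m_{s,t}$ is odd and $i=j$ (note that $L(s)=L(t)$ in this case);
\itemth{3} $2$, in all other cases.
\end{itemize}
The map $(s,i)\mapsto(s,i+1)$ is a diagram automorphism, and each of its orbits consists of commuting generators. Its fixed subgroup is a Coxeter group with generators $\hat s=\prod_i(s,i)$. The product $\hat s\hat t$ has order $m_{s,t}$, and $\hat s$ has length $L(s)$ in $\widehat W$.

So $(W,L)$ is quasi-split in the sense of \cite[Chapter 16]{lusztig}. There P1--P15 are proved for quasi-split weight functions when $\widehat W$ is bounded; the revised edition uses \cite{EW}. Boundedness holds by \cite{CH}. This proves the Corollary.

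\bigskip
\noindent{\bf Sharpness of the bound $n$.} Let $W$ be the free product of $r$ groups of order $2$, so that $n=r+1$. Take $L$ positive with pairwise distinct integer values. By P12, $\ab_L$ takes the value $0$ at $1$ and the value $L(s)$ at each $s\in S$. So the bound in part (c) of the Theorem is attained.

\bigskip
\noindent{\bf Other groups.} For positive weights, P1--P15 are also known for Coxeter groups with complete graph \cite{xie} and for hyperbolic Coxeter groups of rank $3$ \cite{GX}. For these groups, the conclusions of the Theorem hold unconditionally on the open cone $L>0$.

\end{document}
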